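\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sSp}{sSp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\urig}{\mathrm{urig}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fU}{\mathfrak{U}}
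\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}

\begin{document}

\title{Taylor expansions and N\'eron models of formally finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kappen's theorem that formal N\'eron models of
rigid-analytic groups are also N\'eron models in the uniformly rigid sense,
where test objects of formally finite type are allowed. In place of analytic
continuation, we use an estimate for Taylor coefficients at one boundary
point. We also show that the hypothesis of the theorem need only be checked
over finite unramified extensions.
\end{abstract}

\maketitle

\section{Introduction}

We fix a complete discrete valuation ring $R$ with uniformizer $\pi$, fraction
field $K$ and possibly imperfect residue field $k$. An $R$-algebra is of
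formally finite (ff) type if it is a quotient of some ring
\[
R[[S_1,\ldots,S_m]]\langle T_1,\ldots,T_n\rangle\;,
\]
and of topologically finite (tf) type if the $S_i$ can be omitted. A formal
$R$-scheme $\fY$ of locally ff type has two generic fibers: Berthelot's rigid
space $\fY^\rig$, and the uniformly rigid space $\fY^\urig$ of Kappen
\cite{urig}. They have the same points, but the second has fewer functions.
For $\fY=\Spf R[[S]]$, it carries only the bounded functions on the open unit
disc. Each generic fiber comes with a notion of N\'eron model, due to Bosch and
Schl\"oter \cite{bs} in the first case and to Kappen \cite{kappen}, who
modified a proposal of Chai, in the second.

\begin{defi}
Let $X$ be a smooth uniformly rigid $K$-space, let $\fX$ be a smooth formal
$R$-scheme of locally ff type, and let $\iota\colon\fX^\urig\to X$ be a
morphism. The pair $(\fX,\iota)$ is a N\'eron model of $X$ if, for each smooth
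formal $R$-scheme $\fY$ of locally ff type, every morphism $\fY^\urig\to X$ is
induced by exactly one morphism $\fY\to\fX$. N\'eron models of smooth rigid
spaces are defined in the same way, with $\rig$ for $\urig$ and tf for ff.
\end{defi}

For rigid groups, the following is known (cf.\ \cite{bs} Theorems 1.2 and 6.2).

\begin{thm}[Bosch and Schl\"oter]\label{bsthm}
Let $G$ be a smooth rigid $K$-group satisfying one of the following conditions:
\begin{itemize}
\item[(a)] The unramified points of $G$ form a bounded set.
\item[(b)] $G$ is the analytification of a smooth quasi-compact $K$-group
scheme $\mathcal G$ with a N\'eron lft-model $\underline{\mathcal G}$, and
$\mathcal G$ is commutative or $\underline{\mathcal G}$ is quasi-compact.
\end{itemize}
Then $G$ has a N\'eron model $(\fG,\iota)$, and $\iota$ is a retrocompact open
immersion of groups. In case \textup{(a)}, $\fG$ is quasi-compact; in case
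\textup{(b)}, it is the $\pi$-adic completion of $\underline{\mathcal G}$.
\end{thm}

A quasi-paracompact rigid group $G$ has a canonical uniform structure $G^\ur$,
obtained by applying $\urig$ to a Raynaud model. The main result of
\cite{kappen} (Theorem 7.4 and Corollaries 7.5 and 7.6 there) compares the
N\'eron models of $G$ and $G^\ur$. As in that paper, we call an extension $V/R$
of discrete valuation rings \emph{formally unramified} if $\pi$ is a
uniformizer of $V$ and the residue field extension is separable, though not
necessarily algebraic. An open subspace $H\subseteq G$ \emph{contains all
formally unramified points} if, for the fraction field $L$ of any complete such
$V$, all $L$-valued points of $G\hat\otimes_KL$ lie in $H\hat\otimes_KL$. By
\emph{unramified points} we mean those with values in finite unramified
extensions of $K$. We prove Kappen's result in full:

\medskip
\noindent\textbf{Theorem \ref{mainthm} and its Corollaries:}
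\textit{Let $G$ be a smooth quasi-paracompact rigid $K$-group.
\begin{enumerate}
\item Let $\fG$ be a smooth quasi-paracompact formal $R$-group scheme of
locally tf type, and let $\iota\colon\fG^\rig\hookrightarrow G$ be a
retrocompact open immersion of groups whose image contains all formally
unramified points. Then $\iota^\ur$ is an open immersion, and
$(\fG,\iota^\ur)$ is a N\'eron model of $G^\ur$.
\item In \textup{(i)}, it is enough that the image contains all unramified
points.
\item In both cases of Theorem \ref{bsthm}, the conclusion of \textup{(i)}
holds for the N\'eron model $(\fG,\iota)$ of $G$.
\end{enumerate}}
\medskip

Statement (ii) is a small addition. It makes unnecessary the base change
theorems for N\'eron models from which (iii) is derived in \cite{kappen}.

Let us describe the proof of (i). One has to extend a morphism
$\phi\colon\fY^\urig\to G^\ur$, and the essential case is $\fY=\Spf A$ with $A$
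local, for instance $A=R[[T]]$. Expand
\[
\phi(y)^{-1}\phi(y+t)
\]
in powers of $t$, using functions on $\fG$ near the unit section. The
coefficients are bounded functions of $y$, that is, elements of $A[1/\pi]$.
Such an element belongs to $A$ as soon as it is integral at the Gauss point,
which is given by the prime ideal $\pi A$. That point is formally unramified,
so $\phi$ takes it to $\fG$, and we show that this makes all the coefficients
integral there. Hence the series converges for $|t|<1$, and the image of $\phi$
lies in a single coset of $\fG^\rig$. A second look at the Gauss point shows
that this coset is trivial.

The one delicate issue is that $\phi$ is given by formulas only on the members
of a covering obtained by repeated blowups. We therefore have to lift both the
Gauss point and the substitution $y\mapsto y+t$ to one of these members. This
is done in Lemma \ref{blowuplem}, and the following example shows how.

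\begin{example}
Blow up $A=R[[T]]$ in $(\pi,T)$. One of the completed local rings of the blowup
is $C=R[[T,U]]/(TU-\pi)$, and the prime ideal $(U)$ of $C$ lies above $\pi A$.
The substitution $T\mapsto T+t$ does not extend to $C$, since it would send $U$
to $U/(1+t/T)$. The substitution $T\mapsto T+Tt$ does extend. It multiplies the
Taylor coefficients by powers of $T$, and these are units at $(U)$.
\end{example}

To our knowledge, the only earlier proof of (i) is Kappen's, in \cite{thesis}
and \cite{kappen}. It shows that the closure of the graph of $\phi$ is proper,
extends it to the $\pi$-adic envelope of $\fY$ by Grothendieck's existence
theorem, and concludes by means of a Hartogs theorem for envelopes, descent,
adic spaces and the tf type case. None of this is needed here. We do take two
ideas from that proof. The first is to lift the Gauss point along blowups with
the help of excellence (\cite{kappen} 5.4 and 5.8). The second is the reduction
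to a local domain; our Proposition \ref{localprop} reproves \cite{kappen} 6.1,
6.4 and 6.5 in the form we need. The use of $\phi(y)^{-1}\phi(y')$ goes back to
Weil's extension theorem (cf.\ \cite{blr} 4.4). Bounding Taylor coefficients at
the Gauss point in order to get convergence on a residue disc is the mechanism
of Dwork's transfer theorem for $p$-adic differential equations (cf.\
\cite{bdv} Section 4.4).

No result of \cite{thesis} or \cite{kappen} is assumed. Apart from standard
commutative algebra and formal and rigid geometry, the proof of (i) uses only
the foundations of uniformly rigid geometry which are listed in Section
\ref{factsec}. For (ii) we add N\'eron's desingularization, and Theorem
\ref{bsthm} enters only in (iii).

\tableofcontents

\section{Formal geometry}

This section contains the commutative algebra behind the proof. From now on,
formal schemes are flat and of locally ff type over $R$, ring homomorphisms are
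$R$-linear, and $B_K$ stands for $B\otimes_RK$. Homomorphisms between algebras
of ff type are automatically continuous, cf.\ \cite{urig} 2.1. The local
algebras of ff type are the complete noetherian local $R$-algebras whose
residue field is a finite extension of $k$.

\subsection{Jets and blowups}

Let $t=(t_1,\ldots,t_d)$ be a system of variables. For an $R$-algebra $B$ we
put $B_n=B[t]/(t)^{n+1}$, and we write $i\colon B\to B_n$ for the inclusion. An
\emph{$n$-jet} on $B$ is a homomorphism $\sigma\colon B\to B_n$ which is
congruent to $i$ modulo $(t)$. A jet extends to every localization of $B$,
because $\sigma(b)$ is a unit wherever $b$ is. It also extends to the
completion of $B$ along any ideal $\fa$, because
\[
\sigma(\fa^{m+n})\subseteq(\fa B_n+(t))^{m+n}\subseteq\fa^mB_n\;.
\]
Given $u\colon B\to C$ and $f\in C$, we let $u_f\colon B_n\to C_n$ denote the
homomorphism which extends $u$ and sends each $t_j$ to $ft_j$.

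\begin{defi}
A \emph{boundary pair} $(B,\fp)$ consists of a local domain $B$ of ff type over
$R$ and a prime ideal $\fp$ such that $B_\fp$ is a discrete valuation ring,
formally unramified over $R$. A \emph{refinement} of $(B,\fp)$ is a boundary
pair $(C,\fq)$ together with a homomorphism $u\colon B\to C$ such that
\begin{enumerate}
\item $u^{-1}(\fq)=\fp$, and
\item for every $n$ and every $n$-jet $\sigma$ on $B$, there are an element
$f\in C\setminus\fq$ and an $n$-jet $\rho$ on $C$ with
$\rho\circ u=u_f\circ\sigma$.
\end{enumerate}
\end{defi}

Refinements can be composed, since $u'_{f'}\circ u_f=(u'\circ u)_{u'(f)f'}$.

\begin{lem}\label{blowuplem}
Let $(B,\fp)$ be a boundary pair, and let $I\subseteq B$ be an ideal containing
a power of $\pi$. There is a refinement $(C,\fq)$ of $(B,\fp)$ such that $IC$
is invertible.
\end{lem}

\begin{proof}
Let $S$ be the blowup of $\Spec B$ in $I$; it is an integral scheme. As
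$IB_\fp$ is invertible, there is a point $\eta\in S$ above $\fp$ with local
ring $B_\fp$. Choose a closed point $s$ in the closure of $\eta$, and put
$\cO=\cO_{S,s}$. Then $I\cO$ is principal. By properness, $s$ lies above the
closed point of $\Spec B$ and has finite residue field over $k$, so the
completion $\hat\cO$ is of ff type.

The ring $\cO$ is essentially of finite type over a complete local ring. Hence
it is excellent, and the faithfully flat map $\cO\to\hat\cO$ has geometrically
regular fibers (\cite{ega} 7.8.3). Let $\fr\subseteq\hat\cO$ be a generic point
of the fiber over $\eta$. The local ring of this fiber at $\fr$ is
$\hat\cO_\fr/\pi\hat\cO_\fr$, so it is a field, separable over the residue
field of $B_\fp$. By flatness, $\pi$ is not a zero divisor in $\hat\cO_\fr$.
Thus $\hat\cO_\fr$ is a discrete valuation ring, formally unramified over $R$.
Let $C$ and $\fq$ be the images of $\hat\cO$ and $\fr$ in $\hat\cO_\fr$. Then
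$(C,\fq)$ is a boundary pair, $\fq$ lies above $\fp$, and $IC$ is principal and
nonzero.

It remains to treat an $n$-jet $\sigma$ on $B$, which we extend to $B_\fp$. The
ring $\cO$ is a localization of a subring
$B'=B[b_1,\ldots,b_m]\subseteq B_\fp$. Let $f\in B\setminus\fp$ be a common
denominator for the coefficients of all the $\sigma(b_j)$. The jet
$\id_f\circ\sigma$ on $B_\fp$ maps $B$ and the $b_j$ into $B'_n$, so it
restricts to a jet on $B'$. This jet extends successively to $\cO$, $\hat\cO$
and $\hat\cO_\fr$. It therefore induces a jet $\rho$ on $C$, which satisfies
(ii) for the image of $f$.
\end{proof}

\subsection{Taylor expansions}

Let $\bar K$ be an algebraic closure of $K$, with valuation ring $\bar R$ and
residue field $\bar k$.

\begin{lem}\label{taylorlem}
Let $A$ be the completed local ring of a smooth formal $R$-scheme at a closed
point.
\begin{enumerate}
\item $(A,\pi A)$ is a boundary pair.
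\item For some $d$, there is a homomorphism
$\tau\colon A\to A[[t_1,\ldots,t_d]]$, congruent to the identity modulo $(t)$,
with the following property. Let $R'\subseteq\bar R$ be the valuation ring of a
finite extension of $K$, and let $z\colon A\to R'$ be a homomorphism. Then the
morphism from the open unit polydisc to $(\Spf A)^\rig$ which is defined by
\[
\tau_z\colon A\overset{\tau}{\longrightarrow}A[[t]]
\overset{z}{\longrightarrow}R'[[t]]
\]
is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
The local ring $A$ is formally smooth over $R$ (\cite{ajp} 5.4). So it is flat,
and $A/\pi A$ is geometrically regular over $k$ (\cite{ega} 0.19.7.1,
0.22.5.8). Hence $A$ and $A/\pi A$ are domains, and the fraction field of the
latter is separable over $k$. This gives (i).

Let $Q$ be the completion of $A\hat\otimes_RA$ at the closed point of the
diagonal. Via the first factor, $Q$ is a formally smooth local $A$-algebra with
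the same residue field as $A$. Hence $Q\cong A[[t]]$ (\cite{ega} 0.19.6.4,
0.19.7.1.5). After a translation, the multiplication map $Q\to A$ is
$t\mapsto0$. Let $\tau$ be the map from the second factor to $Q$.

A point of $(\Spf A)^\rig$ is represented by a homomorphism
$z'\colon A\to\bar R$ whose image is finite over $R$. Every $k$-automorphism of
$\bar k$ lifts to a $K$-automorphism of $\bar K$, so we can choose $z'$ such
that $z$ and $z'$ induce the same map to $\bar k$. Then $z\otimes z'$ factors
through $Q=A[[t]]$. If $c$ is the image of $t$, then $|c_j|<1$ for all $j$, and
$z'$ is $\tau_z$ followed by evaluation at $c$.
\end{proof}

\section{Uniformly rigid geometry}

We first list what we need from \cite{urig}. We then draw two consequences of
the way in which admissible coverings are defined.

\subsection{Recollections}\label{factsec}

The following facts are contained in Section 2 of \cite{urig}.

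\begin{itemize}
\item[(U1)] The functor $\urig$ preserves products and open immersions, and it
turns admissible blowups into isomorphisms. It sends $\Spf B$ to the
semi-affinoid space $\sSp B_K$, whose points are the maximal ideals of $B_K$.
Morphisms of semi-affinoid spaces correspond to homomorphisms of $K$-algebras.
A uniformly rigid space $X$ has an underlying rigid space $X^\rr$ with the same
points, and $(\fY^\urig)^\rr=\fY^\rig$.

\item[(U2)] The specialization map $\spe\colon\fY^\urig\to\fY$ is functorial,
and its image is the set of closed points. Its fibers are called formal fibers.
If $b\in B_K$ satisfies $|b|\le1$ at all points of $\sSp B_K$, then $b$ is
integral over $B$ (\cite{urig} 2.5, 2.10).

\item[(U3)] Let $\phi\colon\fY^\urig\to\fX^\urig$ be a morphism, with $\fY$
affine. There is a finite rooted tree of affine formal schemes $\fY_j$, with
root $\fY$, such that the children of each inner vertex $\fY_j$ form an open
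covering of an admissible blowup $\fY_j'$ of $\fY_j$, and such that on each leaf
$\phi$ is induced by a morphism $\fY_j\to\fX$.

This unwinds the definition of the G-topology. An affine covering of $\fX$
pulls back to a covering which is refined by the leaves of such a tree
(\cite{urig} 2.31 with the subsequent discussion, and 2.36). On each leaf,
$\phi$ is then a morphism of semi-affinoid spaces, and it has a model after one
more finite admissible blowup (\cite{urig} 2.14).

\item[(U4)] Let $X$ be a quasi-separated rigid space with a quasi-paracompact
model $\fX$ of locally tf type. Then $X^\ur:=\fX^\urig$ is independent of $\fX$
and functorial in $X$, and $(X^\ur)^\rr=X$. The functor $\ur$ preserves
products, and hence groups (\cite{urig}, end of Section 2).
\end{itemize}

\subsection{Models near a boundary point}

\begin{prop}\label{chartprop}
Let $(B,\fp)$ be a boundary pair, and let $\phi\colon\sSp B_K\to\fX^\urig$ be a
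morphism. There is a refinement $(C,\fq)$ of $(B,\fp)$ such that the pullback
of $\phi$ to $\sSp C_K$ is induced by a morphism $\Spf C\to\fX$.
\end{prop}

\begin{proof}
Choose a tree as in (U3), with root $\Spf B$. Suppose that we have a refinement
$(C,\fq)$ and a $B$-morphism $\Spf C\to\fY_j$ to an inner vertex; at the root
we can take $C=B$. By Lemma \ref{blowuplem}, a further refinement makes the
ideal defining the blowup $\fY_j'$ invertible on $C$. The morphism then lifts
to $\fY_j'$. As $\Spf C$ has only one point, the lift factors through a child
of $\fY_j$. After finitely many steps we reach a leaf.
\end{proof}

\subsection{Reduction to formal fibers}

\begin{prop}\label{localprop}
Let $\fY$ be smooth, and let $\phi\colon\fY^\urig\to\fX^\urig$ be a morphism
which maps each formal fiber of $\fY$ into a formal fiber of $\fX$. Then $\phi$
is induced by a unique morphism $\fY\to\fX$.
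\end{prop}

\begin{proof}
By (U2), two models of $\phi$ agree on closed points. So locally they map to
the same affine open part of $\fX$, and they agree by flatness. It thus
suffices to construct a model near a closed point $y$, and we may take $\fY$ to
be affine. Choose an affine open $\fU=\Spf D\subseteq\fX$ such that $\fU^\urig$
contains $\phi(\spe^{-1}(y))$. Choose a tree as in (U3), and put
\[
F_j=\spe\bigl(\fY_j^\urig\setminus\phi^{-1}(\fU^\urig)\bigr)\;.
\]
We claim that $F_j$ is closed in the space of closed points of $\fY_j$. For a
leaf, $F_j$ consists of the closed points which the model $\fY_j\to\fX$ maps to
$\fX\setminus\fU$, so the claim holds. Suppose that it holds for the children
of $\fY_j$. Then the analogous set $F_j'\subseteq\fY_j'$ is closed, since this
can be checked on an open covering. Its image under the proper morphism
$\fY_j'\to\fY_j$ is $F_j$, and the claim follows by induction.

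The closed set attached to the root does not contain $y$. Hence $y$ has an
affine open neighborhood $\Spf B$ whose generic fiber is mapped to $\fU^\urig$.
By (U1) we get a homomorphism $D\to B_K$, and by (U2) its image is integral
over $B$. Now $B$ is integrally closed in $B_K$: if $b/\pi$ is integral over
$B$, where $b\in B$, then $b$ is nilpotent modulo $\pi$, and $B/\pi B$ is
reduced by smoothness. So $D$ maps to $B$, which gives the desired model.
\end{proof}

\section{Morphisms to groups}\label{groupsec}

In this section, $G$ is a quasi-paracompact rigid $K$-group, $\fG$ is a
quasi-paracompact formal $R$-group scheme of locally tf type, and
$\iota\colon\fG^\rig\hookrightarrow G$ is a retrocompact open immersion of
groups. We identify $\fG^\rig$ with its image $H$. Recall that rigid groups are
separated.

\subsection{Models and functors of points}\label{modelsec}

By Raynaud's theory (\cite{bosch} Sections 8.2 and 8.4), $G$ has a
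quasi-paracompact model $\fX$ of locally tf type. After an admissible blowup,
the retrocompact subspace $H$ is the generic fiber of an open formal subscheme
$\fX'\subseteq\fX$. After another one, the identity of $H$ extends to a morphism
$\fX'\to\fG$. By (U4), $\iota^\ur$ is then the open immersion
\[
\fG^\urig\cong(\fX')^\urig\subseteq\fX^\urig=G^\ur\;.
\]
Moreover, $H$ contains all formally unramified points of $G$ if and only if
every morphism $\Spf V\to\fX$, with $V/R$ complete and formally unramified,
factors through $\fX'$.

For a flat $R$-algebra $B$ of ff type, we consider the group
\[
G^\ur(B)=\Hom(\sSp B_K,G^\ur)\;.
\]
It receives a group homomorphism from $\fG(B)$, and a map $w\colon B\to B'$
induces a group homomorphism $w_*\colon G^\ur(B)\to G^\ur(B')$. We fix an affine
open neighborhood $\fH=\Spf E$ of the unit section of $\fG$. Call
$\delta\in G^\ur(B)$ \emph{infinitesimal} if it becomes trivial modulo a
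nilpotent ideal. Such a $\delta$ sends every point to the unit element. So it
factors through $\fH^\urig$ and corresponds to a homomorphism
$\delta^*\colon E\to B_K$. We have $(w_*\delta)^*=w\circ\delta^*$.

\subsection{The case of a local domain}

\begin{thm}\label{localthm}
Assume that $H$ contains all formally unramified points of $G$. Let $A$ be the
completed local ring of a smooth formal $R$-scheme at a closed point. Then
every morphism $\phi\colon\sSp A_K\to G^\ur$ maps $\sSp A_K$ into a single
formal fiber of $\fG$.
\end{thm}

\begin{proof}
\textit{Step 1: The boundary point.} By Lemma \ref{taylorlem} (i) and
Proposition \ref{chartprop}, there is a refinement
$u\colon(A,\pi A)\to(C,\fq)$ such that $u_*\phi$ has a model $\Spf C\to\fX$.
This model factors through an affine open $\Spf D\subseteq\fX$, so it is given
by a homomorphism $x\colon D\to C$. If $\xi\in G^\ur(D)$ denotes the inclusion,
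then
\[
u_*\phi=x_*\xi\;.
\]
Let $V$ be the completion of $C_\fq$. By assumption, the point of $\fX$ given
by $D\to C\to V$ factors through $\fX'$. So we can choose $h\in D$ with
\begin{equation}\label{heq}
\Spf D\langle h^{-1}\rangle\subseteq\fX'\qquad\text{and}\qquad
x(h)\notin\fq\;.
\end{equation}

\smallskip
\textit{Step 2: Integrality of the Taylor coefficients.} Let $\tau$ be as in
Lemma \ref{taylorlem} (ii), and let $\tau_n\colon A\to A_n$ be its truncation,
which is an $n$-jet. The element
\[
\psi_n=(i_*\phi)^{-1}\cdot(\tau_{n*}\phi)\;\in\;G^\ur(A_n)
\]
is infinitesimal. We claim that $\psi_n^*(E)\subseteq A_n$.

Choose $f\in C\setminus\fq$ and an $n$-jet $\rho$ on $C$ with
$\rho\circ u=u_f\circ\tau_n$. Let $P$ be the quotient of $D\hat\otimes_RD$ by
the $(n+1)$-st power of the diagonal ideal, taken modulo $\pi$-torsion, and let
$p_1,p_2\colon D\to P$ be the two natural maps. The element
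\[
\delta=(p_{1*}\xi)^{-1}\cdot(p_{2*}\xi)\;\in\;G^\ur(P)
\]
is infinitesimal as well. The maps $i\circ x$ and $\rho\circ x$ from $D$ to
$C_n$ agree modulo $(t)$. So there is a homomorphism $\chi\colon P\to C_n$ with
$\chi\circ p_1=i\circ x$ and $\chi\circ p_2=\rho\circ x$. We obtain
\[
\chi_*\delta=(i_*u_*\phi)^{-1}\cdot(\rho_*u_*\phi)=(u_f)_*\psi_n\;,
\]
that is,
\begin{equation}\label{compeq}
\chi\circ\delta^*=u_f\circ\psi_n^*\;.
\end{equation}

Put $P'=P\langle p_1(h)^{-1}\rangle$. As $p_1(h)-p_2(h)$ is nilpotent, both
projections map $\Spf P'$ to $\Spf D\langle h^{-1}\rangle$, which maps to $\fG$
by \eqref{heq}. Hence the images of $p_{1*}\xi$ and $p_{2*}\xi$ in $G^\ur(P')$
come from two elements of $\fG(P')$ which agree modulo a nilpotent ideal. The
image of $\delta$ therefore comes from $\fH(P')$. In other words, the composite
\[
E\overset{\delta^*}{\longrightarrow}P_K\longrightarrow P'_K
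\]
takes values in $P'$. Since $x(h)$ is a unit in $V$ and $V_n$ is
$\pi$-adically complete, the map $P\to C_n\to V_n$ extends to $P'$. By
\eqref{compeq}, it follows that the image of $u_f(\psi_n^*(E))$ in $(V_n)_K$
lies in $V_n$.

Let $e\in E$, and write $\psi_n^*(e)=\sum_\nu a_\nu t^\nu$ with
$a_\nu\in A_K$. We have just shown that $f^{|\nu|}u(a_\nu)\in V$. Now $f$ is a
unit in $V$, and so is $u(a)$ for every $a\in A\setminus\pi A$. A nonzero
$a_\nu$ has the form $\pi^ma$ with such an $a$, and we conclude that $m\ge0$.
This proves the claim.

The $\psi_n$ are compatible with truncation. In the limit, they define a
homomorphism
\[
\theta\colon E\to A[[t]]
\]
whose reduction modulo $(t)$ is the unit section.

\smallskip
\textit{Step 3: The image of $\phi$ lies in a coset.} By (U2), there is a
homomorphism $z\colon A\to R'$ to the valuation ring of a finite extension
$K'\subseteq\bar K$ of $K$. Let $g\in G(K')$ be the value of $\phi$ at $z$, and
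let $\D=(\Spf R'[[t]])^\rig$ be the open unit polydisc over $K'$. Applying $z$
to coefficients, we get from $\tau$ and $\theta$ morphisms of rigid spaces
\[
\tau_z\colon\D\to(\Spf A)^\rig\qquad\text{and}\qquad
\theta_z\colon\D\to\fH^\rig\;.
\]
The image of $\theta_z$ specializes to the unit element. By the definition of
the $\psi_n$, the identity
\begin{equation}\label{coseteq}
\phi^\rr\circ\tau_z=g\cdot\theta_z
\end{equation}
holds on every infinitesimal neighborhood of the origin. As $G$ is separated,
the locus where it holds is a closed analytic subspace of $\D$. On each closed
polydisc about the origin, the equations of this subspace are power series all
of whose coefficients vanish. So \eqref{coseteq} holds on $\D$.

Since $\tau_z$ is surjective, every point in the image of $\phi$ is represented
by a product $gw$, where $w\in\fH(\bar R)$ reduces to the unit element. If
$g\in H(K')$, all these products specialize to the same point of $\fG$, and the
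theorem follows.

\smallskip
\textit{Step 4: The coset is trivial.} Suppose that $g\notin H(K')$, and
consider the morphism
\[
\gamma\colon\fH^\rig\otimes_KK'\to G\;,\qquad w\mapsto gw\;.
\]
Its image contains the image of $\phi$, by Step 3. It does not meet $H$,
because $H$ is a subgroup. The domain of $\gamma$ is affinoid and $G$ is
separated, so $W=\gamma^{-1}(\Sp D_K)$ is affinoid. By \eqref{heq}, the points
of $\Sp D_K$ with $|h|=1$ lie in $H$. Hence $|h\circ\gamma|<1$ at all points of
$W$, and by the maximum principle there is an $N\geq 1$ with
$|h\circ\gamma|^N\le|\pi|$ on $W$.

The morphism $u_*\phi=x_*\xi$ maps $\sSp C_K$ into $\gamma(W)$. Therefore
$|x(h)^N/\pi|\le1$ on $\sSp C_K$. By (U2), $x(h)^N/\pi$ is integral over $C$,
so it lies in the discrete valuation ring $C_\fq$. This contradicts
$x(h)\notin\fq$.
\end{proof}

\section{Formal N\'eron models}

We now deduce the statements announced in the introduction.

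\subsection{The comparison theorem}

\begin{thm}\label{mainthm}
Let $G$ be a smooth quasi-paracompact rigid $K$-group, let $\fG$ be a smooth
quasi-paracompact formal $R$-group scheme of locally tf type, and let
$\iota\colon\fG^\rig\hookrightarrow G$ be a retrocompact open immersion of
groups. Assume that its image contains all formally unramified points of $G$.
Then $\iota^\ur$ is an open immersion, and $(\fG,\iota^\ur)$ is a N\'eron model
of $G^\ur$.
\end{thm}

\begin{proof}
The first assertion was noted in Section \ref{modelsec}. Let $\fY$ be smooth of
locally ff type, and let $\phi\colon\fY^\urig\to G^\ur$ be a morphism. The
formal fiber of a closed point of $\fY$ with completed local ring $A$ is the
image of $\sSp A_K$. By Theorem \ref{localthm}, $\phi$ maps it into a formal
fiber of $\fG$. So $\phi$ factors uniquely through the open subspace
$\fG^\urig\subseteq G^\ur$. By Proposition \ref{localprop}, it is induced by a
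unique morphism $\fY\to\fG$.
\end{proof}

\subsection{Unramified points and existence results}

To verify the hypothesis of Theorem \ref{mainthm}, we use a standard
approximation argument. It rests on N\'eron's desingularization (\cite{artin}
Section 4): if $V/R$ is a formally unramified extension of discrete valuation
rings with separable extension of fraction fields, then every homomorphism from
an $R$-algebra of finite type to $V$ factors through a smooth $R$-algebra. The
condition on fraction fields is automatic here, since $R$ is excellent
(\cite{blr} 3.6/2).

\begin{lem}\label{approxlem}
Let $\fX$ be of locally tf type with smooth generic fiber, and let
$\fX'\subseteq\fX$ be open. Assume that all unramified points of $\fX^\rig$
specialize to $\fX'$. Then every morphism $\Spf V\to\fX$, with $V/R$ complete
and formally unramified, factors through $\fX'$.
\end{lem}

\begin{proof}
We may assume that $\fX=\Spf R\langle T_1,\ldots,T_N\rangle/I$, so that the
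morphism is a zero $x\in V^N$ of $I$. Let $q_1,\ldots,q_s\in R\langle T\rangle$
define the closed set $\fX\setminus\fX'$, and suppose that
$q_j(x)\equiv0\pmod\pi$ for all $j$.

Apply the Jacobian criterion at a maximal ideal of $K\langle T\rangle$
containing the kernel of evaluation at $x$. This yields
$f_1,\ldots,f_r\in I$, an $r\times r$ minor $\Delta$ of their Jacobian matrix
and an element $b\in R\langle T\rangle$ such that
$bI\subseteq(f_1,\ldots,f_r)$ and $(b\Delta)(x)\ne0$. Let $c$ be the valuation
of $(b\Delta)(x)$. The congruences
\[
f_l(T)\equiv0\;,\quad Z\cdot(b\Delta)(T)\equiv\pi^c\pmod{\pi^{2c+1}}\;,
\qquad q_j(T)\equiv0\pmod\pi
\]
in the unknowns $T$ and $Z$ have a solution in $V$. Modulo $\pi^{2c+1}$ all the
series involved are polynomials, so with additional unknowns these congruences
become finitely many polynomial equations over $R$. By N\'eron's theorem, they
are solvable in a smooth $R$-algebra which maps to $V$. The special fiber of
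this algebra is nonempty, so it has a point in a finite separable extension of
$k$, and this point lifts to a finite unramified extension $R_1$ of $R$.

We thus obtain a solution with $T=x_1\in R_1^N$. Both $b(x_1)$ and
$\Delta(x_1)$ have valuation at most $c$. By Newton's lemma (\cite{bourbaki}
III \S4.5), the $f_l$ have a common zero $x_2\in R_1^N$ with
$x_2\equiv x_1\pmod{\pi^{c+1}}$. Then $b(x_2)\ne0$, so $x_2$ is a zero of $I$.
It is an unramified point of $\fX^\rig$ which specializes to
$\fX\setminus\fX'$, a contradiction.
\end{proof}

\begin{cor}\label{unramcor}
In Theorem \ref{mainthm}, it suffices to assume that the image of $\iota$
contains all unramified points of $G$.
\end{cor}

\begin{proof}
Apply Lemma \ref{approxlem} to the models $\fX'\subseteq\fX$ of Section
\ref{modelsec}.
\end{proof}

\begin{cor}
Let $G$ be a smooth quasi-paracompact rigid $K$-group satisfying condition
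\textup{(a)} or \textup{(b)} of Theorem \ref{bsthm}, and let $(\fG,\iota)$ be
its N\'eron model. Then $\iota^\ur$ is an open immersion, and
$(\fG,\iota^\ur)$ is the N\'eron model of $G^\ur$.
\end{cor}

\begin{proof}
By Theorem \ref{bsthm}, $\iota$ is a retrocompact open immersion of groups. The
formal group $\fG$ is quasi-paracompact, because the connected components of a
group scheme of locally finite type over $k$ are quasi-compact (\cite{sga3}
VI$_\mathrm{A}$ 2.4). If $R_1/R$ is finite and unramified, then $\Spf R_1$ is
smooth and of tf type, so the mapping property of $(\fG,\iota)$ shows that the
image of $\iota$ contains all unramified points. Now Corollary \ref{unramcor}
applies.
\end{proof}

In case (b), $G$ is automatically quasi-paracompact, being the analytification
of a $K$-scheme of finite type.

\end{document}
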